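\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ts}{\theta^{\star}}
\newcommand{\that}{\widehat{\theta}}
\newcommand{\ghat}{\widehat{g}}
\newcommand{\That}{\widehat{\Theta}}
\newcommand{\sh}{\mathrm{star}}
\newcommand{\Rate}{\mathrm{Rate}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\nT}[1]{\lVert #1\rVert_{\Theta}}
\newcommand{\nG}[1]{\lVert #1\rVert_{\cG}}

\title{Orthogonal Statistical Learning\\ from One Taylor Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

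\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Foster and Syrgkanis, which says that under Neyman orthogonality, the error in an estimated nuisance parameter has only a higher-order effect on a two-stage learner. The existing proof expands the risk three times, bounds the estimation error, and then substitutes that bound into a bound on the excess risk. We apply Taylor's theorem once, to a function of one real variable in which the gradient of the plug-in risk cancels. The estimation bound and the excess risk bound are then two cases of one inequality. The proof covers the theorem in its full generality and slightly improves its constants, which we show are attained. The companion theorem on slow rates also follows from one expansion.
\end{abstract}

\section{Introduction}

In many learning problems, the risk to be minimized involves a function that is itself unknown. To learn a treatment effect from observational data, for example, one typically minimizes a loss built from the propensity score and an outcome regression. Abstractly, there is a risk $L(\theta,g)$ with a \emph{target parameter} $\theta$ and a \emph{nuisance parameter} $g$, and we wish to make $L(\cdot,g_0)$ small without knowing the true nuisance value $g_0$. A natural procedure is to estimate $g_0$ first and then treat the estimate as correct.

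\begin{center}
\fbox{\parbox{0.93\textwidth}{
\textbf{Meta-Algorithm 1} (Sample Splitting). Given an i.i.d.\ sample $S$:
\begin{enumerate}
\item Divide $S$ into a first half $S_1$ and a second half $S_2$.
\item Compute $\ghat=\Alg(\cG,S_1)$ with a learner for the nuisance.
\item Output $\that=\Alg(\Theta,S_2;\ghat)$, where this learner aims to minimize $L(\cdot,\ghat)$.
\end{enumerate}}}
\end{center}

The second learner comes with a guarantee for $L(\cdot,\ghat)$, which is the wrong risk. \citet{fs} showed that under \emph{Neyman orthogonality} this guarantee transfers to $L(\cdot,g_0)$. In the basic case, the price is of order $\nG{\ghat-g_0}^4$ for strongly convex risks (their Theorem~1) and of order $\nG{\ghat-g_0}^2$ without strong convexity (their Theorem~2). Their guarantees for particular algorithms and function classes are built on these two theorems. This paper simplifies the proofs of both.

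\paragraph{Overview of results.}
Let $\ts$ be the optimal target, and put $h=\that-\ts$ and $k=\ghat-g_0$. The original proof of the fast rate has four steps:
\begin{enumerate}
\item Expand $L(\cdot,\ghat)$ about $\ts$. This produces the plug-in slope $D_\theta L(\ts,\ghat)[h]$.
\item Estimate that slope by a second expansion, this time in the nuisance.
\item Apply Young's inequality and rearrange to bound $\nT{h}^2$, retaining a first-order term.
\item Expand $L(\cdot,g_0)$, substitute the bound from step 3, and check that the first-order terms combine with a favorable sign.
\end{enumerate}
We instead apply Taylor's theorem to the single function
\[
\psi(t)=L(\ts+th,\ghat)-c\,L(\ts+th,g_0)+D_\theta L(\ts,g_0+tk)[h],
\]
where $c\in[0,1]$ is a weight. The plug-in slope occurs once in $\psi(1)$ and once in $\psi'(0)$, so it cancels from $\psi(1)-\psi(0)-\psi'(0)$ and never has to be estimated. Moreover, the three terms of $\psi''$ are exactly the three quantities that the hypotheses bound. One value of $c$ then gives the estimation bound and another gives the excess risk bound. Neither is deduced from the other, and there is no substitution step.

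For the slow rate, the original proof uses three second-order expansions and a limiting argument showing that a third derivative vanishes. We use one expansion and the mean value theorem.

\subsection{Related work}

\paragraph{Orthogonality and sample splitting.}
The orthogonality condition goes back to \citet{neyman}, and its combination with sample splitting is the basis of double machine learning \citep{dml}. The framework, the assumptions, and the form of both theorems below are due to \citet{fs}, which is the closest earlier work. We follow the numbering of their arXiv text. See \citet{vdl} for a recent exposition of such results as regret-transfer bounds.

\paragraph{Other proofs.}
The later proofs that we know of retain the original scheme. \citet[Theorem~10]{lan} follow it to obtain a version with a general comparator. \citet{mdv} expand first in the target and then in the nuisance to bound the error of weighted treatment effect learners. \citet[Lemma~1]{lim} carry out the three expansions for a risk that is quadratic in the target. \citet{liu} replace strong convexity by self-concordance for finite-dimensional targets, and also bound the plug-in slope in a separate lemma.

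\paragraph{What is new.}
The original proof is already elementary, and it uses the same two tools as ours: Taylor's theorem and Young's inequality, here in the form of weighted AM--GM. Designing an auxiliary function so that unwanted terms cancel is the classical way to prove mean value theorems \citep[Chapter~5]{rudin}. Our contribution is the particular function $\psi$, and the observation that its weight $c$ yields both conclusions.

\subsection{Organization}
Section~\ref{sec:setup} sets up the problem and disposes of the randomness. Section~\ref{sec:main} states both theorems, proves the fast rate, and gives an example in which it is tight. Section~\ref{sec:discussion} records two by-products. The remaining proofs are in Appendix~\ref{app:proofs}.

\section{Framework: Learning with an Estimated Nuisance Parameter}
\label{sec:setup}

The sample is drawn i.i.d.\ from a distribution $\cD$, which determines a real-valued risk $L(\theta,g)$. The target class $\Theta$ and the nuisance class $\cG\ni g_0$ are subsets of vector spaces of functions. These spaces carry \emph{pre-norms} $\nT{\cdot}$ and $\nG{\cdot}$, meaning nonnegative functions that vanish at zero. Neither homogeneity nor the triangle inequality is required. We fix a minimizer $\ts$ of $L(\cdot,g_0)$ over $\Theta$ and write
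\[
\cE(\theta,g)=L(\theta,g)-L(\ts,g).
\]
Thus $\cE(\that,g_0)$ is the excess risk that we want to bound, and $\cE(\that,\ghat)$ is the plug-in excess risk. The second learner takes values in a fixed class $\That\ni\ts$, which need not be convex or equal to $\Theta$.

\begin{definition}[Rates of the two learners]
\label{def:rates}
The functions $\Rate(\cG,\cdots)$ and $\Rate(\Theta,\cdots)$ have the following properties for an i.i.d.\ sample $S$.
\begin{enumerate}
\item[a)] With probability at least $1-\delta$, the output $\ghat\in\cG$ of $\Alg(\cG,S)$ satisfies $\nG{\ghat-g_0}\le\Rate(\cG,S,\delta)$.
\item[b)] For each fixed $g\in\cG$, with probability at least $1-\delta$, the output $\that\in\That$ of $\Alg(\Theta,S;g)$ satisfies $\cE(\that,g)\le\Rate(\Theta,S,\delta;\that,g)$.
\end{enumerate}
\end{definition}

Abbreviate $R_\cG=\Rate(\cG,S_1,\delta/2)$ and $R_\Theta=\Rate(\Theta,S_2,\delta/2;\that,\ghat)$. Since $S_2$ is independent of $S_1$, part b) applies conditionally on $S_1$ with $g=\ghat$. By a union bound, Meta-Algorithm~1 satisfies
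\begin{equation}
\label{eq:event}
\nG{\ghat-g_0}\le R_\cG\quad\text{and}\quad\cE(\that,\ghat)\le R_\Theta
\qquad\text{with probability at least }1-\delta.
\end{equation}
Everything from here on is deterministic.

\paragraph{Notation.}
We write $\sh(A,a)=\{a+t(a'-a):a'\in A,\ t\in[0,1]\}$. Derivatives are directional: $D_\theta L(\theta,g)[h]=\frac{d}{dt}L(\theta+th,g)|_{t=0}$, and similarly for $D_g$ and for iterated derivatives. An assumption about a derivative includes its existence. We use Taylor's theorem in the following form \citep[Theorem~5.15]{rudin}: if $\psi$ is twice differentiable on $[0,1]$, then
\begin{equation}
\label{eq:taylor}
\psi(1)-\psi(0)-\psi'(0)=\tfrac12\psi''(t)\quad\text{for some }t\in(0,1).
\end{equation}

\section{Orthogonal Learning from One Expansion}
\label{sec:main}

\subsection{Fast Rates for Strongly Convex Risks}

The hypotheses are those of \citet[Assumptions 1--4]{fs}. They involve constants $\lambda,\beta_1>0$, $\beta_2,\kappa\ge0$, and $r\in[0,1)$. Each is imposed for all $\theta\in\That$, $g\in\cG$, $\bar\theta\in\sh(\That,\ts)$, and $\bar g\in\sh(\cG,g_0)$, with
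\[
h=\theta-\ts,\qquad k=g-g_0,\qquad q=\frac{4}{1+r}.
\]

\begin{assumption}[Neyman orthogonality]
\label{a:orth}
$D_gD_\theta L(\ts,g_0)[h,k]=0$.
\end{assumption}

\begin{assumption}[First-order condition]
\label{a:foc}
$D_\theta L(\ts,g_0)[h]\ge0$.
\end{assumption}

\begin{assumption}[Smoothness]
\label{a:smooth}
\[
\textup{a)}\ \ D_\theta^2L(\bar\theta,g_0)[h,h]\le\beta_1\nT{h}^2,
\qquad
\textup{b)}\ \ \bigl|D_g^2D_\theta L(\ts,\bar g)[h,k,k]\bigr|\le\beta_2\nT{h}^{1-r}\nG{k}^2.
\]
\end{assumption}

\begin{assumption}[Strong convexity]
\label{a:convex}
$D_\theta^2L(\bar\theta,g)[h,h]\ge\lambda\nT{h}^2-\kappa\nG{k}^{q}$.
\end{assumption}

As in the original proof, we take $\lambda\le\beta_1$.\footnote{This follows from Assumptions~\ref{a:smooth}a and~\ref{a:convex} at $g=g_0$, unless $\nT{\cdot}$ vanishes on all of $\That-\ts$. In that degenerate case $\lambda$ and $\beta_1$ are arbitrary, and the original statement needs such a convention too, as $L(\theta,g)=\theta$ on $[0,1]$ shows.} Define
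\[
\mu=\frac{(1+r)\lambda}{2},\qquad
C_1=\frac{2}{\mu},\qquad
C_2=\Bigl(\frac{\beta_2}{\lambda}\Bigr)^{\frac{2}{1+r}}+\frac{\kappa}{\mu}.
\]

\begin{theorem}
\label{thm:fast}
Under Assumptions~\ref{a:orth}--\ref{a:convex}, every $\theta\in\That$ and $g\in\cG$ satisfy
\begin{equation}
\label{eq:main}
\max\Bigl\{\nT{\theta-\ts}^2,\ \frac{2}{\beta_1}\cE(\theta,g_0)\Bigr\}
\le C_1\,\cE(\theta,g)+C_2\,\nG{g-g_0}^{q}.
\end{equation}
In particular, with probability at least $1-\delta$, the output of Meta-Algorithm~1 satisfies both
\begin{equation}
\label{eq:fast}
\nT{\that-\ts}^2\le C_1R_\Theta+C_2R_\cG^{\frac{4}{1+r}}
\quad\text{and}\quad
L(\that,g_0)-L(\ts,g_0)\le\frac{\beta_1}{2}\Bigl(C_1R_\Theta+C_2R_\cG^{\frac{4}{1+r}}\Bigr).
\end{equation}
\end{theorem}

Theorem~1 of \citet{fs} is \eqref{eq:fast} with the constants $4/\lambda$ and $2\bigl((\beta_2/\lambda)^{2/(1+r)}+\kappa/\lambda\bigr)$. The first equals $(1+r)C_1$ and the second is at least $(1+r)C_2$, so Theorem~\ref{thm:fast} implies it.

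\begin{proof}[Proof of Theorem~\ref{thm:fast}]
For $c\in[0,1]$, let
\[
\psi(t)=L(\ts+th,g)-c\,L(\ts+th,g_0)+D_\theta L(\ts,g_0+tk)[h],\qquad t\in[0,1].
\]
Assumption~\ref{a:orth} gives $\psi'(0)=D_\theta L(\ts,g)[h]-c\,D_\theta L(\ts,g_0)[h]$. Hence, by Assumption~\ref{a:foc},
\begin{equation}
\label{eq:gap}
\begin{aligned}
\psi(1)-\psi(0)-\psi'(0)
&=\cE(\theta,g)-c\,\cE(\theta,g_0)-(1-c)\,D_\theta L(\ts,g_0)[h]\\
&\le\cE(\theta,g)-c\,\cE(\theta,g_0).
\end{aligned}
\end{equation}
Applying Assumptions~\ref{a:convex}, \ref{a:smooth}a, and~\ref{a:smooth}b to the three terms of $\psi$ in turn gives, for all $t\in[0,1]$,
\begin{equation}
\label{eq:curv}
\begin{aligned}
\psi''(t)
&\ge\lambda\nT{h}^2-\kappa\nG{k}^q-c\beta_1\nT{h}^2-\beta_2\nT{h}^{1-r}\nG{k}^2\\
&\ge(\mu-c\beta_1)\nT{h}^2-\mu C_2\nG{k}^q.
\end{aligned}
\end{equation}
The last step is the AM--GM inequality $\lambda x^{\frac{1-r}{2}}y^{\frac{1+r}{2}}\le(\lambda-\mu)x+\mu y$, with $x=\nT{h}^2$ and $y=(\beta_2/\lambda)^{\frac{2}{1+r}}\nG{k}^q$. By Taylor's theorem \eqref{eq:taylor},
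\[
(\mu-c\beta_1)\nT{h}^2+2c\,\cE(\theta,g_0)\le2\,\cE(\theta,g)+\mu C_2\nG{k}^q.
\]
Divide by $\mu$. The choices $c=0$ and $c=\mu/\beta_1\le1$ give the two halves of \eqref{eq:main}, and \eqref{eq:fast} follows on the event \eqref{eq:event}.
\end{proof}

\subsection{Without Strong Convexity: Slow Rates}

When the risk has no curvature, orthogonality is required at every target value, and not just at $\ts$. The next two assumptions replace Assumptions~\ref{a:orth}--\ref{a:convex} and are quantified in the same way.

\begin{assumption}[Universal orthogonality]
\label{a:univ}
$D_gD_\theta L(\bar\theta,g_0)[h,k]=0$.
\end{assumption}

\begin{assumption}[Smoothness in the nuisance]
\label{a:slow}
Both $D_g^2L$ and $D_\theta^2D_gL$ are continuous, and for some constant $\beta$ we have $\bigl|D_g^2L(\bar\theta,\bar g)[k,k]\bigr|\le\beta\nG{k}^2$.
\end{assumption}

\begin{theorem}
\label{thm:slow}
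Under Assumptions~\ref{a:univ} and~\ref{a:slow}, every $\theta\in\That$ and $g\in\cG$ satisfy
\[
\cE(\theta,g_0)\le\cE(\theta,g)+\beta\nG{g-g_0}^2.
\]
In particular, with probability at least $1-\delta$, Meta-Algorithm~1 has $L(\that,g_0)-L(\ts,g_0)\le R_\Theta+\beta R_\cG^2$.
\end{theorem}

This is Theorem~2 of \citet{fs} under a slightly weaker hypothesis. They impose Assumption~\ref{a:univ} for $\bar\theta$ in the larger set $\sh(\That,\ts)+\sh(\That-\ts,0)$, on which they form a difference quotient. Our proof, in Appendix~\ref{app:proofs}, expands the function $t\mapsto\cE(\theta,g_0+tk)$.

\subsection{Example: A Case of Equality}

The short proof of Theorem~\ref{thm:fast} costs nothing in the constants, as a scalar example shows.

\begin{proposition}
\label{prop:tight}
Fix $\lambda,\beta_2>0$ and $r\in[0,1)$. Let $\Theta=\That=[0,1]$, $\cG=\mathbb{R}$, and $g_0=0$, let both pre-norms be the absolute value, and set
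\[
L(\theta,g)=\frac{\lambda}{2}\theta^2-\frac{\beta_2}{2}\theta g^2.
\]
Then Assumptions~\ref{a:orth}--\ref{a:convex} hold with $\ts=0$, $\beta_1=\lambda$, and $\kappa=0$. Both halves of \eqref{eq:main} are equalities at $\theta=1$, $g=\sqrt{\lambda/\beta_2}$. Neither $C_1$ nor $C_2$ can be decreased while the other is held fixed.
\end{proposition}

\section{Discussion}
\label{sec:discussion}

The hypotheses of Theorem~\ref{thm:fast} control second derivatives along three sides of the rectangle with vertices $\{\ts,\theta\}\times\{g_0,g\}$. Earlier proofs treat these sides one after another and carry the intermediate bounds along. The function $\psi$ traverses all three at once, so only its endpoint values and initial slope remain.

Two further inequalities can be read off from \eqref{eq:gap} and \eqref{eq:curv}. Taking $c=0$ and keeping the first-order term gives
\[
D_\theta L(\ts,g_0)[h]+\frac{\mu}{2}\nT{h}^2\le\cE(\theta,g)+\frac{\mu C_2}{2}\nG{k}^q.
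\]
This implies the bound on the first derivative that \citet[Lemma~2]{fs} use in analyzing empirical risk minimization. Taking $c=1$ removes the first-order term, and the first line of \eqref{eq:curv} gives
\[
\cE(\theta,g_0)\le\cE(\theta,g)+\frac12\Bigl((\beta_1-\lambda)\nT{h}^2+\beta_2\nT{h}^{1-r}\nG{k}^2+\kappa\nG{k}^q\Bigr).
\]
This bound has leading constant one and does not need Assumption~\ref{a:foc}.

\appendix

\section{Proofs from Section~\ref{sec:main}}
\label{app:proofs}

\subsection{Proof of the Slow Rate}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Let $\psi(t)=\cE(\theta,g_0+tk)$. By the mean value theorem and Assumption~\ref{a:univ}, there is a point $\bar\theta$ between $\ts$ and $\theta$ such that
\[
\psi'(0)=D_gL(\theta,g_0)[k]-D_gL(\ts,g_0)[k]=D_\theta D_gL(\bar\theta,g_0)[k,h]=0.
\]
Assumption~\ref{a:slow}, applied at $\theta$ and at $\ts$, gives $\psi''\ge-2\beta\nG{k}^2$. Hence \eqref{eq:taylor} gives $\psi(0)\le\psi(1)+\beta\nG{k}^2$, which is the first claim. The second follows on the event \eqref{eq:event}.
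\end{proof}

\paragraph{On the order of differentiation.}
Like the original proof, the one above identifies $D_\theta D_gL$ with $D_gD_\theta L$. We include the routine check that Assumption~\ref{a:slow} permits this. Let $F(s,t)=L(\ts+sh,g_0+tk)$ and $G=\partial_tF$ on $[0,1]^2$. Then $G$ is continuous in $t$ and $\partial_s^2G$ is jointly continuous. The identity
\[
\partial_sG(s,t)=G(1,t)-G(0,t)-\int_0^1(1-u)\,\partial_s^2G(u,t)\,du+\int_0^s\partial_s^2G(u,t)\,du
\]
shows that $\partial_sG$ is jointly continuous. We may therefore differentiate $F(s,t)-F(s,0)=\int_0^tG(s,v)\,dv$ in $s$ under the integral, and then in $t$, to get $\partial_t\partial_sF=\partial_s\partial_tF$.

\subsection{Proof for the Example}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
We have $D_\theta L(0,g)[h]=-\beta_2hg^2/2$, which vanishes at $g=0$ together with its derivative in $g$. This gives Assumptions~\ref{a:orth} and~\ref{a:foc}. Next, $D_\theta^2L[h,h]=\lambda h^2$, and $|D_g^2D_\theta L[h,k,k]|=\beta_2hk^2\le\beta_2h^{1-r}k^2$ for $h\in[0,1]$. This gives Assumptions~\ref{a:smooth} and~\ref{a:convex}.

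Take $\theta=1$ and $g=\sqrt{u\lambda/\beta_2}$ with $u\in(0,1]$. Both entries of the maximum in \eqref{eq:main} equal $1$, while
\[
\cE(\theta,g)=\frac{\lambda(1-u)}{2}
\qquad\text{and}\qquad
C_2|g|^q=u^{\frac{2}{1+r}}.
\]
At $u=1$ we have equality and $\cE(\theta,g)=0$, so $C_2$ cannot be decreased. If either half of \eqref{eq:main} holds with a constant $C$ in place of $C_1$, then
\[
C\ge\frac{2}{\lambda}\cdot\frac{1-u^{2/(1+r)}}{1-u}\qquad\text{for all }u\in(0,1).
\]
Letting $u\uparrow1$ gives $C\ge\frac{4}{(1+r)\lambda}=C_1$.
\end{proof}

\end{document}
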